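# A Note on the Hidden Symmetries of the Gravitational Field of a Massless Particle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Killing tensors of the Aichelburg–Sexl metric are determined in every rank. Besides the four known Killing vectors and the metric there are exactly three further generators, all of rank two. They include a Runge–Lenz vector and enlarge the $E(2)\times\mathbb R$ symmetry to a hidden $so(3,1)\oplus\mathbb R$. This follows from a solution of the Killing tensor equation for arbitrary impulsive pp-waves in any dimension. The same method gives all Killing tensors of the field of a massless particle in odd dimensions. It also shows that in four dimensions a cosmological constant removes every hidden symmetry.

&nbsp;

The gravitational field of a massless particle is the impulsive pp-wave found by Aichelburg and Sexl (AS) [1]. Aichelburg and Balasin [2] showed that it has four Killing vectors, generating $E(2)\times\mathbb R$, where the classification of regular pp-waves [3] would allow only two. They went on to classify the Killing vectors of all four-dimensional impulsive pp-waves, first the smooth ones [4] and then the non-smooth ones [5]. Podolský and Ortaggio [6] found the corresponding Killing vectors in (anti-)de Sitter space, where the AS-metric is replaced by that of Hotta and Tanaka [7]. These works concern conserved quantities linear in the velocity. Killing tensors of rank two have been studied for smooth pp-waves by Keane and Tupper [8], and for homogeneous plane waves by Gregorovič and Zalabová [9]. We know of no determination of the Killing tensors of the AS-metric in any rank above one.

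Here all ranks are treated at once. We solve the Killing tensor equation for an arbitrary impulsive profile (I) and obtain generators and relations for the AS-metric (II). We then count the polynomial integrals of every four-dimensional vacuum impulsive pp-wave (III), and turn to higher dimensions (IV) and to a cosmological constant (V). A Killing tensor will be called irreducible if it is not a polynomial in the metric and in Killing tensors of lower rank.

The idea is to use the flatness on either side of the wave to turn the Killing equation into a question about polynomials. In dimension $D=n+2\ge4$ consider

$$ds^2=2\,du\,dv+dx^2+2f(x)\,\delta(u)\,du^2, \tag{1}$$

with $f$ smooth on a domain $\Omega\subset\mathbb R^n$. Following Penrose [10], (1) stands for the two flat half-spaces $u<0$ and $u>0$, pasted along the front $u=0$, $x\in\Omega$. Near the front one uses the coordinates $(u,\hat v,\hat x)$ of [5],

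$$x=\hat x+u_+\nabla f(\hat x),\qquad v=\hat v-\theta(u)f(\hat x)-\tfrac12u_+|\nabla f(\hat x)|^2,\qquad u_+=u\,\theta(u). \tag{2}$$

In them the metric is $2\,du\,d\hat v+|d\hat x+u_+\,d\nabla f|^2$, which is locally Lipschitz. The connection is locally bounded, so the equation $\nabla_{(a}K_{b\dots c)}=0$ makes sense in distributions for every locally integrable symmetric tensor $K$. This is our definition of a Killing tensor. We identify $K$ with the polynomial $F$ obtained by contracting it with a velocity

$$(\dot u,\dot v,\dot x)=(k,e,p),$$

and write $\mathcal K$ for the algebra of Killing tensors, graded by rank.

The Killing operator has injective symbol, so $K$ is smooth off the front. On a connected open subset of a flat space or a pseudo-sphere, of any signature, every Killing tensor is a polynomial in the Killing vectors [11]. Hence the restrictions $F_\pm$ of $F$ to $\pm u>0$ belong to the algebra $\mathcal A$ generated by $k,e,p_i$ and

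$$B_i=kx_i-up_i,\qquad N=kv-ue,\qquad J_{ij}=x_ip_j-x_jp_i,\qquad C_i=ex_i-vp_i. \tag{3}$$

In particular $F$ has one-sided limits at the front. What remains of the Killing equation is $\delta(u)\,k\,[F]=0$, where $[F]$ is the jump in the coordinates (2). Thus $\mathcal K$ consists of the pairs $(F_-,F_+)\in\mathcal A^2$ which agree at $u=0$ under

$$(x,v;\,k,p,e)\longmapsto\big(x,\;v-f;\;k,\;p+k\nabla f,\;e-p\cdot\nabla f-\tfrac12k|\nabla f|^2\big). \tag{4}$$

This is also the rule obeyed by geodesics in the limit of regularized waves [12], so the elements of $\mathcal K$ are constants of the motion in that sense too.

A straight line with $k\ne0$ is labelled by the $2D-1$ quantities

$$k,\qquad H=2ke+p^2,\qquad X=B/k,\qquad Q=p/k,\qquad V=N/k.$$

Here $H$ represents the metric, and $(X,V)$ is the point at which the line meets $u=0$. Since $e=(H-k^2Q^2)/2k$, $J_{ij}=k(X_iQ_j-X_jQ_i)$ and $C_i=eX_i-kVQ_i$, we have

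$$\mathcal A[k^{-1}]=\mathbb R[k^{\pm1},H,X,y],\qquad y=(Q,-V).$$

The map (4) fixes $k,H,X$ and translates $y$. Suppressing the fixed arguments, the Killing equation becomes

$$F_+(y+w)=F_-(y),\qquad w=(\nabla f(X),f(X)). \tag{5}$$

Let $r$ be the dimension, over the field $\mathbb R(X)$ of rational functions, of the span of $f,\partial_1f,\dots,\partial_nf$ modulo rational functions. Thus $0\le r\le D-1$. Choose components $\varphi_1,\dots,\varphi_r$ of $w$ such that $1,\varphi_1,\dots,\varphi_r$ are linearly independent over $\mathbb R(X)$. Then

$$w=w_0+\sum_{a=1}^r\varphi_aw_a$$

with rational vectors $w_0,w_a$. The vectors $w_1,\dots,w_r$ are independent, because their entries in the chosen components form the unit matrix.

Put $G(y)=F_+(y+w_0)$, so that (5) reads $G(y+\sum\varphi_aw_a)=F_-(y)$. Let $G_j$ be the part of $G$ of degree $j$ in $y$. Suppose that all the operators $w_a\cdot\partial_y$ annihilate $G_j$ for $j>m$, which is true for large $m$. These parts are then unchanged by the translation, and the terms of degree $m-1$ give

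$$G_{m-1}+\sum_a\varphi_a\,(w_a\cdot\partial_y)G_m=(F_-)_{m-1}.$$

Apart from the $\varphi_a$, every coefficient here is rational in $X$. Therefore $(w_a\cdot\partial_y)G_m=0$ for each $a$. Descending in $m$, we find that $G$ is invariant under the translation and hence equals $F_-$. So (5) implies

$$(w_a\cdot\partial_y)F_-=0\quad(a=1,\dots,r),\qquad F_+(y)=F_-(y-w_0), \tag{6}$$

and the converse is immediate.

There are $n+1-r$ independent linear forms $\ell(y)$ over $\mathbb R(X)$ which vanish on $w_1,\dots,w_r$. By (6), $F_-$ is a function of these forms and of $k,H,B$. Conversely $k,H,B$ are Killing, and each pair $(\ell(y),\ell(y-w_0))$ becomes a Killing tensor after multiplication by a polynomial in $X$ and a power of $k$.

If $r=D-1$, every $F\in\mathcal K$ satisfies $k^mF=\Phi(k,H,B)$ for some polynomial $\Phi$. For $m>0$ the right-hand side vanishes on velocities with $k=0$. There $H=p^2$ and $B=-up$ are functionally independent, so $\Phi$ is divisible by $k$ and $m$ can be lowered. We have shown:

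**(I)** *The Killing tensors of the wave (1), of any rank, are the pairs in $\mathcal A^2$ which satisfy (6). Exactly $2D-1-r$ of them are functionally independent. If $r=D-1$, then $\mathcal K=\mathbb R[k,B,H]$.*

We now apply this to the AS-metric. Here $n=2$ and

$$f=2c\log\rho,\qquad \rho=|x|>0,\qquad c\ne0,$$

with $c=-2$ in the normalization of [2]. The gradient of $f$ is rational and $f$ is not. Hence $r=1$, and the first condition in (6) says that $F_\pm$ do not depend on $V$.

Put $z=X_1+iX_2$, $q=Q_1-iQ_2$ and $\epsilon=\operatorname{sign}u$. Crossing the front changes $q$ by $2c/z$, so

$$s=zq-\epsilon c$$

is conserved, and $q=(s+\epsilon c)/z$ on the side $\epsilon$. The coefficients of $F$ with respect to $k$ and $H$ must therefore lie in both of the rings

$$\mathbb C\Big[z,\bar z,\frac{s+\epsilon c}{z},\frac{\bar s+\epsilon c}{\bar z}\Big],\qquad\epsilon=\pm1.$$

A finite sum $\sum_{a,b\in\mathbb Z}z^a\bar z^bg_{ab}(s,\bar s)$ lies in one of these rings exactly when every polynomial $g_{ab}$ is divisible by

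$$(s+\epsilon c)^{\max(-a,0)}(\bar s+\epsilon c)^{\max(-b,0)}.$$

Since $c\ne0$, the divisors belonging to the two signs are coprime. The intersection of the rings is thus generated by $z$, $s$,

$$t=\frac{s^2-c^2}{z}=q\,(zq-2\epsilon c) \tag{7}$$

and their complex conjugates. (Algebraically this is the familiar gluing of two planes into a Danielewski surface.)

To return to tensors, write $J=J_{12}$ and define

$$\boxed{\;S=B\cdot p-\epsilon c\,k^2,\qquad A_i=eB_i+J_{ij}p_j+\epsilon c\,k\,p_i.\;} \tag{8}$$

From $kJ_{ij}=B_ip_j-B_jp_i$ one obtains $HB_i-2kA_i=2Sp_i-p^2B_i$, and hence

$$kz=B_1+iB_2,\qquad k^2s=S-ikJ,\qquad k^3t=H(B_1-iB_2)-2k(A_1-iA_2). \tag{9}$$

Consequently $S,A_1,A_2$ are continuous across the front, and they are Killing tensors of rank two. By (9), every $F\in\mathcal K$ satisfies

$$k^mF=\Phi(k,B,J,H,S,A) \tag{10}$$

for some $m\ge0$ and some real polynomial $\Phi$. The imaginary and real parts of $zt=s^2-c^2$ give the relations

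$$\begin{aligned}R_1&:=B_1A_2-B_2A_1+SJ=0,\\ R_2&:=S^2-HB^2+2k\,A\cdot B-k^2J^2-c^2k^4=0.\end{aligned} \tag{11}$$

It remains to remove the factor $k^m$ in (10), since division by $k$ could produce new generators. As in van den Essen's method for rings of invariants [13], this is decided by the relations which hold at $k=0$. Let $\mathcal I$ be the ideal generated by

$$B_1A_2-B_2A_1+SJ,\qquad S^2-HB^2$$

in the polynomial ring with the seven variables $B_i,J,H,S,A_i$. We claim that any polynomial $\Psi$ in these variables which vanishes for $k=0$, $u<0$ belongs to $\mathcal I$.

In a lexicographic order beginning with $A_2>S$, the two generators have the coprime leading terms $B_1A_2$ and $S^2$. By Buchberger's criterion they are a Gröbner basis, so the monomials divisible by neither term form a basis modulo $\mathcal I$. Multiplication by $B_2$ maps this set of monomials into itself. Thus $B_2$ is not a zero divisor modulo $\mathcal I$.

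Eliminating $B_2A_1$ and $S^2$, we have for large $j$

$$B_2^{\,j}\Psi\equiv \Psi_0+\Psi_1S\pmod{\mathcal I},$$

where $\Psi_0,\Psi_1$ are polynomials in $B_1,B_2,J,H,A_2$. For $k=0$, $u<0$,

$$B=-up,\qquad H=p^2,\qquad J=x_1p_2-x_2p_1,\qquad A_2=eB_2-Jp_1,\qquad S=\sqrt{HB^2}.$$

The five quantities $B_1,B_2,H,J,A_2$ are independent, as one sees by varying $(u,p)$, then $x$, then $e$. Moreover $S$ is not a rational function of them. Hence $\Psi_0=\Psi_1=0$, which proves the claim.

If $m>0$ in (10), the claim applies to $\Phi|_{k=0}$ and gives

$$\Phi=\Phi_1R_1+\Phi_2R_2+k\Phi'$$

with polynomials $\Phi_1,\Phi_2,\Phi'$. Then $k^{m-1}F=\Phi'$, and repetition leads to $m=0$. The same step applies to any homogeneous relation $\Phi=0$ and yields a relation $\Phi'=0$ of lower rank. By induction all relations follow from (11). Finally, $\mathcal K/k\mathcal K$ has the monomial basis found above and $k$ is not a zero divisor, which determines the dimensions. This proves our main result:

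**(II)** *The algebra of Killing tensors of the AS-metric is generated by the four Killing vectors $k,B_1,B_2,J$, the metric $H$, and the three irreducible tensors $S,A_1,A_2$ of rank two. All relations follow from (11). The spaces $\mathcal K_m$ of Killing tensors of rank $m$ satisfy*

$$\sum_{m\ge0}\dim\mathcal K_m\,\tau^m=\frac{(1-\tau^3)(1-\tau^4)}{(1-\tau)^4(1-\tau^2)^4}=1+4\tau+14\tau^2+35\tau^3+80\tau^4+\cdots.$$

The term $4\tau$ consists of the Killing vectors of [2]. Their products and the metric account for eleven of the fourteen tensors of rank two.

The tensor $S$ has a simple geometric origin. The vector field $\xi=2u\partial_u+x\cdot\partial_x-\epsilon c\,\partial_v$ is continuous by (4) and is a homothety. If $F_\xi$ denotes its contraction with the velocity, then $S=kF_\xi-uH$. This is the impulsive version of Koutras' construction [14], which was applied to smooth pp-waves in [8].

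The meaning of $A$ appears from the Poisson brackets, with $\{x_i,p_j\}=\delta_{ij}$ and $\{u,e\}=\{v,k\}=1$. The functions $k$ and $H$ commute with $z$ and $q$, the barred variables commute with the unbarred ones, and $\{z,q\}=2/k$. Therefore

$$\{kz,ks\}=2kz,\qquad\{kt,ks\}=-2kt,\qquad\{kz,kt\}=4ks.$$

*On the part $k\ne0$ of phase space, the real and imaginary parts of $kz,ks,kt$ thus span $sl(2,\mathbb C)\cong so(3,1)$.* By (9) this Lorentz algebra contains the generators $B_1,B_2,J$ of $E(2)$. It commutes with the remaining Killing vector $k$, and its Casimir $k^2(s^2-zt)=c^2k^2$ measures the strength of the wave.

In terms of (8) the brackets are

$$\{B_i,S\}=kB_i,\qquad\{A_i,S\}=HB_i-kA_i,\qquad\{B_i,A_j\}=-S\delta_{ij}-kJ_{ij},$$

$$\{J,A_1\}=A_2,\qquad\{J,A_2\}=-A_1,\qquad\{A_1,A_2\}=-HJ.$$

The last line is the algebra of the Runge–Lenz vector of the planar Kepler problem.

To place the AS-metric among the other vacuum waves in $D=4$, write the harmonic profile locally as $f=\phi(z)+\overline{\phi(z)}$ with $\phi$ holomorphic. Then $r$ is the dimension of the span of $\phi+\bar\phi,\ \phi',\ \bar\phi'$ modulo $\mathbb C(z,\bar z)$. By analyticity, $z$ and $\bar z$ may be treated as independent in any linear relation among these functions, and either may be fixed at a generic value.

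It follows that $f$ is rational only if $\phi$ is. This decides between $r=0$ and $r=1$ when $\phi'$ is rational. If $\phi'$ is not rational, the same device shows that $\phi'$ and $\bar\phi'$ are independent modulo rational functions, so $r\ge2$. Equality means that $f$ is a rational combination of $1,\phi',\bar\phi'$. Fixing $\bar z$ then gives $\phi=a\phi'+b$ with $a,b\in\mathbb C(z)$. Conversely, such an equation added to its conjugate gives $r=2$. By (I) we obtain:

**(III)** *The number of functionally independent Killing tensors of a four-dimensional vacuum impulsive pp-wave is given by the first applicable line of the following table.*

| Condition | Number | Examples of $\phi$ |
|---|---|---|
| $\phi$ is rational | 7 | plane wave $z^2$, multipoles $z^{-m}$ |
| $\phi'$ is rational | 6 | finitely many massless particles, $\sum_jc_j\log(z-z_j)$ |
| $\phi=a\phi'+b$ with $a,b$ rational | 5 | $e^z$, or $z^\gamma$ with $\gamma\notin\mathbb Z$ |
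| otherwise | 4 | $e^z+e^{2z}$ |

*In the last case there is no irreducible Killing tensor of rank two or more.*

For $D>4$ the profile of a massless particle is a non-zero multiple of $\rho^\alpha$, with $\alpha=4-D$ [15]. For even $D$ it is rational, so $r=0$. For odd $D$ we have $w=f\cdot(\alpha X/X^2,1)$, so $r=1$ and $w_0=0$.

In the odd case, replace $V$ by the variable $X\cdot Q+\alpha V$, which is annihilated by $w_1\cdot\partial_y$. Then (6) becomes $F_+=F_-$ and $(X\cdot\partial_Q)F_-=0$. The kernel of $X\cdot\partial_Q$ on $\mathbb R[X,Q]$ is generated by the $X_i$ and the $X_iQ_j-X_jQ_i$ [16]. Up to powers of $k$, the algebra $\mathcal K$ is therefore generated by $B,J_{ij},H$ and

$$Z=B\cdot p+\alpha kN.$$

This time division by $k$ does produce a new generator, since

$$Z^2-HB^2+k^2\sum_{i<j}J_{ij}^2=kW,\qquad W=2\alpha N\,B\cdot p+\alpha^2kN^2-2eB^2.$$

By this identity every $F\in\mathcal K$ satisfies $k^mF=\Phi_0+\Phi_1Z$, with $\Phi_0,\Phi_1$ polynomials in $k,B,J_{ij},H,W$. For $k=0$, $u<0$ we have

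$$Z=\sqrt{HB^2},\qquad W=2(\alpha-1)eB^2.$$

Fix $B\ne0$ and a bivector $(J_{ij})\in B\wedge\mathbb R^n$. These values are attained at $k=0$ for every $u<0$ and every $e$, by taking $p=-B/u$ and a suitable $x$. The pair $(H,W)$ then sweeps out the half-plane $H>0$.

If $m>0$, it follows that the coefficient of each monomial $H^aW^b$ in $\Phi_0|_{k=0}$ and $\Phi_1|_{k=0}$ vanishes for all such $B,J_{ij}$. For $k\neq0$ the bivector $(J_{ij})=B\wedge p/k$ is of the same form, so these coefficients vanish on the whole phase space. They may be discarded, and $m$ lowered by one.

The formulae at $k=0$ also show irreducibility. There $W$ is the only generator which depends on $e$, and at fixed $B,J_{ij}$ the function $Z$ is not a polynomial in $H$. Hence:

**(IV)** *In odd dimension $D\ge5$ the Killing tensors of the field of a massless particle are generated by the Killing vectors $k,B_i,J_{ij}$, the metric, and two irreducible tensors, $Z$ of rank two and $W$ of rank three. Exactly $2D-2$ of them are functionally independent. In even dimension $D\ge6$ there are $2D-1$, the largest number possible.*

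Finally we include a cosmological constant. Let $x\in\mathbb R^{n+1}$ with $x^2=x_1^2+\dots+x_n^2+\kappa x_{n+1}^2$ and $\kappa=\pm1$. De Sitter space ($\kappa=1$) and anti-de Sitter space ($\kappa=-1$) of unit radius are the quadrics

$$2uv+x^2=\kappa.$$

A nonexpanding impulsive wave is obtained by restricting (1) to the quadric [6]. Extend its profile off $x^2=\kappa$ so that $f$ is positively homogeneous of degree one. By Euler's identity, (2) then preserves the equation of the quadric and induces a Lipschitz metric on it. The junction rule is again (4), in agreement with [6]. The algebra $\mathcal A$ is now generated by the quantities (3) alone. Velocities obey $kv+ue+x\cdot p=0$, which implies

$$B^2=\kappa k^2+Hu^2. \tag{12}$$

Label a geodesic which crosses the front with $k>0$ by $H$, $B=kx$ and $y=p/k$, evaluated at the crossing. Such geodesics fill an open set of phase space, so they determine $F_\pm$. On them

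$$J_{ij}=B_iy_j-B_jy_i,\qquad N=-B\cdot y,\qquad C=\tfrac12\Big(\frac{\kappa H}{B^2}-y^2\Big)B+(B\cdot y)\,y.$$

Conversely $B^2y_j=B^iJ_{ij}-NB_j$, the index being raised with the above scalar product. Thus

$$\mathcal A[1/B^2]=\mathbb R[H,B,y][1/B^2].$$

The Killing equation is (5) with $w=\nabla f(B)$. The derivation of (6) and the count of integrals apply unchanged, with $\mathbb R(B)$ in place of $\mathbb R(X)$ and powers of $B^2$ in place of powers of $k$.

For the Hotta–Tanaka metric, $n=2$ and the profile on $x^2=\kappa$ is a non-zero multiple of $\frac{x_3}2\log\big|\frac{1+x_3}{1-x_3}\big|-1$ [6, 7]. Up to this factor,

$$f(B)=\tfrac12B_3L-R,\qquad R=\sqrt{\kappa B^2},\qquad L=\log\Big|\frac{R+B_3}{R-B_3}\Big|,$$

$$w=-\frac{R}{B_1^2+B_2^2}\,(B_1,B_2,0)+\frac{\kappa L}2\,(0,0,1).$$

The function $R$ is algebraic but not rational, and $L$ is transcendental. Hence $r=2$ and $w_0=0$. Up to a factor, the only invariant linear form is $J=B_1y_2-B_2y_1$, so $F_+=F_-=\sum g_{ab}(B)H^aJ^b$ with rational $g_{ab}$.

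The coefficients of $H^ay_2^b$ and $H^ay_1^b$ show that both $g_{ab}B_1^b$ and $g_{ab}B_2^b$ have only powers of $B^2$ as denominators. The same then holds for $g_{ab}$, and

$$(B^2)^mF=\Phi(B,J,H)$$

for some polynomial $\Phi$. This identity extends to the complexified tangent bundle of the quadric.

There, any $B\ne0$ with $B^2=0$ occurs together with any $J$ and $H$. Indeed, take $u=1$ and $\kappa k^2=-H$, choose $x$ with $B_1x_2-B_2x_1=J$, put $p=kx-B$, and solve the two constraints for $v$ and $e$. By (12) this velocity has the prescribed $H$. For $m>0$, therefore, $\Phi$ vanishes on the cone $B^2=0$ and is divisible by the irreducible polynomial $B^2$. Again $m$ can be lowered to zero, and we conclude:

**(V)** *A nonexpanding impulsive wave in $D$-dimensional (anti-)de Sitter space has exactly $2D-1-r$ functionally independent Killing tensors. Here $r$ is the dimension of the span of the first derivatives of the homogeneous profile modulo rational functions. Every Killing tensor of the Hotta–Tanaka metric is a polynomial in the metric and the four Killing vectors $B_1,B_2,B_3,J$.*

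The group $E(2)\times\mathbb R$ of [2] is thus the part of a larger phase-space symmetry which is realized by isometries, and by (II) no further polynomial conservation law exists. The additional tensors $S$ and $A$ depend on $\operatorname{sign}u$ in the coordinates (1), so they are missed if one asks for smooth components there. The four Killing vectors survive the introduction of a cosmological constant, whereas $S$ and $A$ do not. For the massless particle in even dimension $D\ge6$, (6) describes all Killing tensors, but we have not reduced this description to a finite list of generators.

**References**

[1] P. C. Aichelburg and R. U. Sexl, Gen. Rel. Grav. **2** (1971) 303.

[2] P. C. Aichelburg and H. Balasin, Class. Quantum Grav. **11** (1994) L121, gr-qc/9407018.

[3] P. Jordan, J. Ehlers and W. Kundt, Akad. Wiss. Lit. Mainz, Abh. Math.-Nat. Kl. **2** (1960) 21.

[4] P. C. Aichelburg and H. Balasin, Class. Quantum Grav. **13** (1996) 723, gr-qc/9509025.

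[5] P. C. Aichelburg and H. Balasin, Class. Quantum Grav. **14** (1997) A31, gr-qc/9607045.

[6] J. Podolský and M. Ortaggio, Class. Quantum Grav. **18** (2001) 2689, gr-qc/0105065.

[7] M. Hotta and M. Tanaka, Class. Quantum Grav. **10** (1993) 307.

[8] A. J. Keane and B. O. J. Tupper, Class. Quantum Grav. **27** (2010) 245011, arXiv:1011.6401.

[9] J. Gregorovič and L. Zalabová, arXiv:2505.07368.

[10] R. Penrose, in *General Relativity: Papers in Honour of J. L. Synge*, Clarendon Press, Oxford (1972) 101.

[11] G. Thompson, J. Math. Phys. **27** (1986) 2693; R. G. McLenaghan, R. Milson and R. G. Smirnov, C. R. Math. Acad. Sci. Paris **339** (2004) 621.

[12] M. Kunzinger and R. Steinbauer, J. Math. Phys. **40** (1999) 1479.

[13] A. van den Essen, J. Symbolic Comput. **16** (1993) 551.

[14] A. Koutras, Class. Quantum Grav. **9** (1992) 1573.

[15] C. O. Loustó and N. Sánchez, Int. J. Mod. Phys. A **5** (1990) 915.

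[16] V. Drensky and L. Makar-Limanov, J. Algebra Appl. **8** (2009) 41.
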